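\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\title{${\cal C}^{1,\beta}$ regularity up to the boundary for degenerate
fully nonlinear equations, by direct comparison.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Oo}{\mathcal{O}}

\begin{document}
\maketitle

\section{Introduction}
Birindelli and Demengel showed in \cite{BD} that, for $\alpha\geq 0$ and $F$
uniformly elliptic, the viscosity solutions of
\begin{equation}\label{eq}
|\nabla u|^\alpha\left(F(D^2u)+h(x)\cdot\nabla u\right)=f(x)
\quad\mbox{in }\Omega\subset\R^N
\end{equation}
with $\Cc^{1,\beta_o}$ Dirichlet data have a H\"older continuous gradient in
$\overline\Omega$. They needed this to extend to $\alpha>0$ their proof of the
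simplicity of the principal eigenvalues. Here we give a short direct proof of
their regularity theorem.

The interior estimate for $h=0$ is due to Imbert and Silvestre \cite{IS}. It
relies on the iteration of Caffarelli \cite{Ca}, in which one subtracts an
affine function and rescales. The factor $|\nabla u|^\alpha$ then becomes
$|\nabla u+p|^\alpha$, with no control on $p$, and the difficulty is to show that
$u$ is close to a solution of $F(D^2v)=0$, uniformly in $p$. In \cite{IS} this is
done by compactness. One proves equicontinuity, separately for large and for
bounded $p$, passes to the limit, and removes the degenerate factor from the
limit equation by means of a ``cutting lemma''. To reach the boundary and to
include $h$, the proof in \cite{BD} adds barriers, estimates of Ishii--Lions type
up to the boundary, a study of the sequence $h\cdot p_n$, and a distinction
between straight and curved boundaries.

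The later proofs that we know also go through compactness. Ara\'ujo and Sirakov
\cite{AS} find the optimal exponent, taking the theorem of \cite{BD} as their
starting point; the interior exponent had been found in \cite{ART}. Wang and
Jiang \cite{WJ} treat more general degeneracies and lower order terms. The most
economical boundary argument that we know is that of Li, Li and Wang \cite{LLW},
for $h=0$ and less regular domains. It combines a barrier, chosen according to
the size of $p$, with the equicontinuity estimate and the cutting lemma of
\cite{IS} and a passage to the limit on varying domains. It gives an expansion at
boundary points, which must be glued to the interior theorem to obtain a global
estimate.

We call $F$ uniformly elliptic when $F(0)=0$ and, for all symmetric matrices $X$
and $Y$,
\begin{equation}\label{ell}
\M^-(X-Y)\leq F(X)-F(Y)\leq \M^+(X-Y),
\end{equation}
where $\M^\pm$ are the Pucci operators with constants
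$0<\lambda\leq\Lambda$.\footnote{This is the usual definition. The 2012 version
of \cite{BD} displays it only for $Y=0$, but the proof there compares the values
of $F$ at two matrices and uses the $\Cc^{1,\gamma}$ theory for $F(D^2v)=0$. The
case $Y=0$ alone would admit $F=\max(\M^-,\min(0,\M^+))$, for which even the
Lipschitz estimate fails in general, by the examples of Safonov \cite{Sa}.}
A constant is universal if it depends only on $N,\lambda,\Lambda$. We write
$\bar\gamma$ for the universal exponent of the $\Cc^{1,\gamma}$ theory for
$F(D^2v)=0$, recalled in Theorem \ref{classical}.

\begin{theo}\label{main}
Let $\Omega\subset\R^N$ be a bounded $\Cc^2$ domain, let $\alpha\geq0$ and let
$F$ be uniformly elliptic. Let $f$ and $h$ be bounded and continuous in $\Omega$,
and let $\varphi\in\Cc^{1,\beta_o}(\partial\Omega)$. Fix $\beta$ with
$$0<\beta<\min(\bar\gamma,\beta_o),\qquad \beta\leq\frac1{1+\alpha}.$$
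If $u\in\Cc(\overline\Omega)$ is a viscosity solution of \eqref{eq} and
$u=\varphi$ on $\partial\Omega$, then $u\in\Cc^{1,\beta}(\overline\Omega)$ and
$$\|u\|_{\Cc^{1,\beta}(\overline\Omega)}\leq
C\left(\|\varphi\|_{\Cc^{1,\beta_o}(\partial\Omega)}+\|u\|_\infty
+\|f\|_\infty^{\frac1{1+\alpha}}\right),$$
where $C$ depends only on $N,\lambda,\Lambda,\alpha,\beta,\beta_o,\Omega$ and
$\|h\|_\infty$.
\end{theo}

This contains Theorem 1.1 of \cite{BD}; the condition
$(h(x)-h(y))\cdot(x-y)\leq0$ imposed there plays no role. We make no claim of
novelty for the range of $\beta$, and we do not pursue the endpoint
$\beta=\beta_o$ of \cite{AS} or the rougher domains of \cite{LLW}.

The simplification is that the rescaled solution is compared directly with the
solution $v$ of $F(D^2v)=0$ that has the same boundary values. One application of
the maximum principle shows that the two are close (Proposition \ref{approx}).
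No modulus of continuity of $u$ is needed, because the interior Lipschitz
estimate for $v$ is enough to double the variables. This replaces the
equicontinuity estimates, the cutting lemma and the compactness arguments. All
slopes $p$ are treated at once, and a single iteration serves all points, however
close to $\partial\Omega$. We quote nothing about degenerate equations: the only
tools are the classical theory of $F(D^2v)=0$ and the Crandall--Ishii lemma, both
of which are used in \cite{BD} as well.

Several ideas are borrowed. The iteration is that of \cite{Ca,IS}, and the idea
of retaining the equation only where the gradient is not small comes from
\cite{IS,IS2}. Penalizing with a power of $|x-y|$ larger than two is a known way
to discard test functions with zero gradient, see Barles and Georgelin \cite{BG}
and Juutinen, Lindqvist and Manfredi \cite{JLM}. Julin and Juutinen \cite{JJ}
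use the fact that the Hessian of such a penalization is bounded by a power of its
gradient. Lemma \ref{touch} is a version of this device in which the penalization
is kept fixed. For uniformly elliptic equations, an approximation lemma with an
algebraic rate is proved by Silvestre and Sirakov \cite{SS}. What appears to be
new is Proposition \ref{approx}, which holds uniformly in $p$ and for boundary
values that are merely continuous.

\section{A comparison estimate up to the boundary.}

Balls $B_r$ with no center indicated are centered at $0$, and $G_r=G\cap B_r$ for
an open set $G$. The $\Cc^{1,\gamma}$ norm of $g$ is
$\sup|g|+\sup|\nabla g|+[\nabla g]_\gamma$. An open set has exterior balls of
radius $R$ if each of its boundary points lies on the boundary of an open ball of
radius $R$ disjoint from the set. For every real $t\neq0$, the operator
$X\mapsto t^{-1}F(tX)$ satisfies \eqref{ell} with the same constants.

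We first collect what we need about the uniformly elliptic equation.

\begin{theo}\label{classical}
There is a universal $\bar\gamma\in(0,1)$ such that the following holds for every
uniformly elliptic $F$.
\begin{enumerate}
\item[(i)] If $\Oo$ is a bounded open set with exterior balls of some fixed
radius, and $w\in\Cc(\partial\Oo)$, there is a viscosity solution
$v\in\Cc(\overline\Oo)$ of $F(D^2v)=0$ in $\Oo$, $v=w$ on $\partial\Oo$. It
satisfies $|v|\leq\max|w|$.
\item[(ii)] If $F(D^2v)=0$ in $B_2$, then
$\|v\|_{\Cc^{1,\bar\gamma}(\overline{B_1})}\leq C\|v\|_{L^\infty(B_2)}$ with $C$
universal.
\item[(iii)] Let $\Omega$ be a bounded $\Cc^2$ domain, let
$0<\gamma\leq\bar\gamma$, and let $G=\mu(\Omega-x_o)$ with $\mu\geq1$ and
$x_o\in\Omega$. If $v\in\Cc(\overline{G_1})$ solves $F(D^2v)=0$ in $G_1$ and
agrees on $\partial G\cap B_1$ with some $g\in\Cc^{1,\gamma}(\overline{G_1})$,
then
$$\|v\|_{\Cc^{1,\gamma}(\overline{G_{1/2}})}\leq
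C_o\left(\|v\|_{L^\infty(G_1)}+\|g\|_{\Cc^{1,\gamma}(\overline{G_1})}\right),$$
where $C_o$ depends only on $N,\lambda,\Lambda,\gamma$ and $\Omega$.
\end{enumerate}
\end{theo}

Part (i) is Perron's method, see \cite{CIL,CKLS}, and (ii) is
\cite[Corollary 5.7]{CC}. Part (iii) is Krylov's boundary estimate for viscosity
solutions, see the appendix of \cite{MS}, \cite{W} and \cite{SS}; a convenient
local statement is \cite[Theorem 2.1]{AS}, which concerns the uniformly elliptic
case only. It is usually written for balls centered on the boundary, and the form
above follows from that one and (ii) by covering. The constant is independent of
$\mu$ because dilation only improves the $\Cc^2$ bounds of the boundary.

We use the Crandall--Ishii lemma \cite[Theorem 3.2]{CIL} in its simplest form.
Let $U,V$ be continuous, let $\psi$ be $\Cc^2$, and let $U(x)-V(y)-\psi(x-y)$
have an interior maximum at $(\bar x,\bar y)$. Then, with
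$q=\nabla\psi(\bar x-\bar y)$, there are symmetric matrices $X,Y$ such that
\begin{equation}\label{CI}
(q,X)\in\overline J^{2,+}U(\bar x),\qquad
(q,Y)\in\overline J^{2,-}V(\bar y),\qquad X\leq Y.
\end{equation}

The next lemma says that a function touched from above by a strict supersolution
can be tested with a gradient that stays away from any prescribed vector.

\begin{lemma}\label{touch}
Let $0<s\leq A$ and $U,V\in\Cc(\overline{B_1})$. Assume that $V$ is
$A$-Lipschitz, that $F(D^2V)\leq-s$ in $B_1$ in the viscosity sense, and that
\begin{equation}\label{strict}
(U-V)(x)\leq(U-V)(0)-s|x|^2\quad\mbox{in }\overline{B_1}.
\end{equation}
Then for every $p\in\R^N$ there are $\bar x\in B_1$ and
$(q,X)\in\overline J^{2,+}U(\bar x)$ such that
$$F(X)\leq-s,\qquad |q|\leq A,\qquad |q-p|\geq c_1\frac{s^4}{A^3},$$
where $c_1>0$ is universal.
\end{lemma}

\begin{proof}
Projecting $p$ onto $\overline{B_A}$ does not increase its distance to any point
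of $\overline{B_A}$, so we may assume $|p|\leq A$. Put
$$\psi(z)=p\cdot z+L|z|^3,\qquad L=128A^3/s^2.$$
Let $(\bar x,\bar y)$ maximize $\Phi(x,y)=U(x)-V(y)-\psi(x-y)$ over
$\overline{B_1}\times\overline{B_1}$, and let $t=|\bar x-\bar y|$. Since $V$ is
$A$-Lipschitz and $|p|\leq A$,
$$(U-V)(0)\leq\Phi(\bar x,\bar y)\leq(U-V)(\bar x)+2At-Lt^3.$$
By \eqref{strict}, $s|\bar x|^2+Lt^3\leq2At$. This gives first
$t\leq s/(8A)\leq1/8$ and then $|\bar x|\leq1/2$. The maximum is therefore
interior, and \eqref{CI} provides $q,X,Y$ with $F(X)\leq F(Y)\leq-s$.

Up to a constant, the function $y\mapsto-\psi(\bar x-y)$ touches $V$ from below
at $\bar y$. Its gradient there is $q$, so $|q|\leq A$. Its Hessian there is at
least $-6Lt\,I$, so
$$-s\geq F(-6Lt\,I)\geq-6N\Lambda Lt.$$
Hence
\[|q-p|=3Lt^2\geq\frac{s^2}{12N^2\Lambda^2L}
=\frac1{1536N^2\Lambda^2}\,\frac{s^4}{A^3}.\qedhere\]
\end{proof}

For $\delta>0$ and $p\in\R^N$ we now consider continuous functions $w$ such that
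\begin{equation}\label{cut}
|F(D^2w)|\leq\delta(1+|\nabla w|)\quad\mbox{where }|\nabla w+p|>\delta.
\end{equation}
This means that, whenever $|q+p|>\delta$, one has $F(X)\geq-\delta(1+|q|)$ if
$(q,X)\in J^{2,+}w(x)$, and $F(X)\leq\delta(1+|q|)$ if $(q,X)\in J^{2,-}w(x)$.
The condition on $q$ is open, so the same inequalities hold on the closures
$\overline J^{2,\pm}w(x)$.

\begin{prop}\label{approx}
Let $R=12N\Lambda/\lambda$. There is a universal $c_o\in(0,1)$ with the following
property. Let $\Oo\subset B_1$ be an open set with exterior balls of radius $R$,
let $0<\sigma\leq1$ and $\delta=c_o\sigma^4$. Let $w\in\Cc(\overline\Oo)$, with
$|w|\leq1$, satisfy \eqref{cut} in $\Oo$ for some $p\in\R^N$. Then the solution
$v$ of
$$F(D^2v)=0\ \mbox{ in }\Oo,\qquad v=w\ \mbox{ on }\partial\Oo$$
satisfies $|w-v|\leq\sigma$ in $\Oo$.
\end{prop}

We shall prove that $|w-v|\leq\sigma d^{1/4}$, where $d\leq 1$ is the distance to
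$\partial\Oo$. The exponent is dictated by Lemma \ref{touch}. In a ball of radius
$d/2$, rescaled to unit size, that lemma applies with $s$ of order
$\sigma d^{1/4}$. In the original variables it keeps the gradient at a distance
of order $s^4/d$ from $-p$, and this does not depend on $d$.

\begin{proof}
Changing $w,v,p,F(X)$ into $-w,-v,-p,-F(-X)$, we see that it suffices to prove
$w-v\leq\sigma d^{1/4}$. Suppose that $w-v-\sigma d^{1/4}$ has a positive maximum
over $\overline\Oo$. It is attained at some $x_o\in\Oo$; put $r=d(x_o)/2\leq1/2$.

Let $B_R(z)$ be an exterior ball at a boundary point nearest to $x_o$. It is
tangent to $B_{2r}(x_o)$, so $d(x)\leq|x-z|-R$ in $\Oo$, with equality at $x_o$.
For $|y|\leq1$ define
$$\tau(y)=\frac{|x_o+ry-z|-R}{r}.$$
Then $\tau(0)=2$, $|\nabla\tau|=1$, $1\leq\tau\leq3$ and $0\leq D^2\tau\leq I/R$.
By the choice of $R$,
$$\M^+\big(D^2(\tau^{1/4})\big)
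=\frac{\M^+(4\tau D^2\tau-3\nabla\tau\otimes\nabla\tau)}{16\,\tau^{7/4}}
\leq\frac{12N\Lambda/R-3\lambda}{16\,\tau^{7/4}}\leq-\frac\lambda{72}.$$
Let $c_2=\frac{\lambda}{72(1+2N\Lambda)}$ and $s=c_2\sigma r^{1/4}\leq1$. Set
$\tilde F(X)=r^2F(r^{-2}X)$ and
$$U(y)=w(x_o+ry),\qquad
V(y)=v(x_o+ry)+\sigma r^{1/4}\tau(y)^{1/4}+s|y|^2.$$

We check the hypotheses of Lemma \ref{touch} for the operator $\tilde F$. The
function $v(x_o+ry)$ is bounded by $1$ and solves $\tilde F=0$ in $B_2$. By
Theorem \ref{classical}(ii), $V$ is therefore $A$-Lipschitz in $\overline{B_1}$
with a universal $A\geq1$. The other two terms of $V$ are smooth, so \eqref{ell}
gives, in the viscosity sense,
$$\tilde F(D^2V)\leq-\frac\lambda{72}\,\sigma r^{1/4}+2N\Lambda s=-s.$$
Finally, \eqref{strict} follows from the maximality of $x_o$, because
$r\tau(y)\geq d(x_o+ry)$ with equality at $y=0$.

Apply the lemma with the vector $-rp$ and return to the variable $x$. We obtain a
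point $x\in\Oo$ and $(q,X)\in\overline J^{2,+}w(x)$ with
$$F(X)\leq-\frac s{r^2},\qquad|q|\leq\frac Ar,\qquad
|q+p|\geq\frac{c_1s^4}{A^3r}=\frac{c_1c_2^4}{A^3}\,\sigma^4.$$
Choose $c_o<\min\big(c_1c_2^4/A^3,\ c_2/(2A)\big)$. Then $|q+p|>\delta$, and
\eqref{cut} yields
$$c_2\sigma r^{1/4}=s\leq\delta r^2(1+A/r)\leq2Ac_o\sigma^4r<c_2\sigma r^{1/4},$$
a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}.}

Put $\gamma=\min(\bar\gamma,\beta_o)$, so that $\beta<\gamma$, and let $C_o$ be
the constant of Theorem \ref{classical}(iii). Fix $\mu_o\geq1$ such that
$\mu_o\Omega$ has exterior balls of radius $R$. We call a domain $G$
\emph{admissible} if $G=\mu(\Omega-x_o)$ with $\mu\geq\mu_o$ and $x_o\in\Omega$.
In that case $G_1=G\cap B_1$ has exterior balls of radius $R$, since $G$ and
$B_1$ do, and $\rho^{-1}G$ is admissible for all $\rho\in(0,1]$.

A function $w\in\Cc(\overline{G_1})$ is \emph{normalized in $G$} if $|w|\leq1$ in
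$G_1$ and
$$w=g\ \mbox{ on }\partial G\cap B_1\quad\mbox{for some $g$ with }
\|g\|_{\Cc^{1,\gamma}(\overline{G_1})}\leq1.$$
The set $\partial G\cap B_1$ may be empty. The theorem follows by iterating one
improvement of flatness lemma.

\begin{lemma}\label{flat}
There are $\rho,\delta\in(0,1)$, depending only on
$N,\lambda,\Lambda,\beta,\gamma$ and $\Omega$, with the following property. Let
$G$ be admissible, and let $w$ be normalized in $G$ and satisfy \eqref{cut} in
$G_1$ for some $p\in\R^N$. Then there is an affine function $\ell$, with
$|\nabla\ell|\leq2C_o$, such that
$$\tilde w(y)=\rho^{-1-\beta}(w-\ell)(\rho y)$$
is normalized in $\rho^{-1}G$.
\end{lemma}

We prove it at the end of the section, and first draw its consequences. Let
$P=1+2C_o/(1-\rho^\beta)$.

\begin{lemma}\label{iter}
Let $G$ be admissible, and let $u$ be normalized in $G$ and solve \eqref{eq} in
$G_1$, with $\|f\|_\infty\leq\delta^{1+\alpha}/2$ and
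$\|h\|_\infty\leq\delta/(2P)$. Then there is $b\in\R^N$, with $|b|\leq P$, such
that
$$|u(x)-u(0)-b\cdot x|\leq(2+P)\rho^{-2}|x|^{1+\beta}\quad\mbox{in }G_1.$$
\end{lemma}

\begin{proof}
Let $r_k=\rho^k$. Starting from $\ell_0=0$, we construct affine functions
$\ell_k$ such that $|\nabla\ell_{k+1}-\nabla\ell_k|\leq2C_or_k^\beta$ and
$$w_k(y)=r_k^{-1-\beta}(u-\ell_k)(r_ky)$$
is normalized in $r_k^{-1}G$. Suppose that $\ell_0,\dots,\ell_k$ have been found.
Then $|\nabla\ell_k|\leq P$. With $p=r_k^{-\beta}\nabla\ell_k$ and
$F_k(X)=r_k^{1-\beta}F(r_k^{\beta-1}X)$, the function $w_k$ solves
$$|\nabla w_k+p|^\alpha\big(F_k(D^2w_k)+r_kh(r_ky)\cdot(\nabla w_k+p)\big)
=r_k^{1-\beta(1+\alpha)}f(r_ky).$$
We have $\beta(1+\alpha)\leq1$ and $r_k|p|\leq P$. So, where
$|\nabla w_k+p|>\delta$,
$$|F_k(D^2w_k)|\leq\delta^{-\alpha}\|f\|_\infty
+\|h\|_\infty(|\nabla w_k|+P)\leq\delta(1+|\nabla w_k|)$$
in the sense of \eqref{cut}. Lemma \ref{flat}, applied to $w_k$ and $F_k$, gives
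an affine function $\ell$, and
$\ell_{k+1}(x)=\ell_k(x)+r_k^{1+\beta}\ell(x/r_k)$ completes the induction.

The slopes $\nabla\ell_k$ converge to some $b$, and
$|\nabla\ell_k-b|\leq Pr_k^\beta$ for all $k\geq0$. Moreover
$|u-\ell_k|\leq r_k^{1+\beta}$ in $G_{r_k}$. Thus, if $x\in G$ and
$r_{k+1}\leq|x|<r_k$,
\[|u(x)-u(0)-b\cdot x|\leq(2+P)r_k^{1+\beta}
\leq(2+P)\rho^{-2}|x|^{1+\beta}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Extend $\varphi$ to $\overline\Omega$ in such a way that
$\|\varphi\|_{\Cc^{1,\gamma}(\overline\Omega)}\leq
C\|\varphi\|_{\Cc^{1,\beta_o}(\partial\Omega)}$, and set
$$K=\|u\|_\infty+\|\varphi\|_{\Cc^{1,\gamma}(\overline\Omega)}
+\frac{(2\|f\|_\infty)^{\frac1{1+\alpha}}}{\delta},\qquad
\mu=\max\Big(\mu_o,\frac{2P\|h\|_\infty}{\delta}\Big).$$
We may assume $K>0$. For any $x_o\in\Omega$, the function $K^{-1}u(x_o+y/\mu)$ is
normalized in $\mu(\Omega-x_o)$. It solves an equation of the form \eqref{eq},
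with the same ellipticity constants, in which $h$ is divided by $\mu$ and $f$ by
$K^{1+\alpha}\mu^{2+\alpha}$. Lemma \ref{iter} therefore applies. It shows that
$u$ is differentiable at $x_o$, that $|\nabla u(x_o)|\leq CK$, and that
\begin{equation}\label{taylor}
|u(x)-u(x_o)-\nabla u(x_o)\cdot(x-x_o)|\leq CK|x-x_o|^{1+\beta}
\end{equation}
for $x\in\Omega\cap B_{1/\mu}(x_o)$. For the other $x\in\Omega$, \eqref{taylor}
follows from the bounds on $u$ and $\nabla u(x_o)$.

Now let $x_o,x_1\in\Omega$ and $r=|x_o-x_1|>0$. The set $\Omega\cap B_r(x_o)$
contains a ball of radius $c(\Omega)r$. On that ball, by \eqref{taylor}, the
affine functions tangent to $u$ at $x_o$ and at $x_1$ differ by at most
$CKr^{1+\beta}$. Hence $|\nabla u(x_o)-\nabla u(x_1)|\leq CKr^\beta$, and
$\|u\|_{\Cc^{1,\beta}(\overline\Omega)}\leq CK$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{flat}]
Let $v$ solve $F(D^2v)=0$ in $G_1$, $v=w$ on $\partial G_1$. By Theorem
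\ref{classical}(i) and (iii),
$\|v\|_{\Cc^{1,\gamma}(\overline{G_{1/2}})}\leq2C_o$. Take
$$\ell(x)=v(0)+\nabla v(0)\cdot x,\qquad
\tilde g(y)=\rho^{-1-\beta}(v-\ell)(\rho y).$$
Since $\Omega$ is a bounded $\Cc^2$ domain, there is $\kappa=\kappa(\Omega)\geq1$
such that any two of its points $x,x'$ are joined in $\Omega$ by a curve of
length at most $\kappa|x-x'|$. The same holds in $G$. For $\rho\leq1/(2\kappa)$,
integrating $\nabla v-\nabla v(0)$ along such curves gives
$|v-\ell|\leq2C_o(\kappa\rho)^{1+\gamma}$ in $G_\rho$. Together with the bound on
$[\nabla v]_\gamma$, this gives
$$\|\tilde g\|_{\Cc^{1,\gamma}(\overline{\rho^{-1}G\cap B_1})}
\leq6C_o\kappa^2\rho^{\gamma-\beta}.$$
Fix $\rho\leq1/(2\kappa)$ so that the right-hand side is at most $1/2$. Then put
$\sigma=\rho^{1+\beta}/2$ and $\delta=c_o\sigma^4$. Proposition \ref{approx},
with $\Oo=G_1$, gives $|\tilde w-\tilde g|\leq1/2$, and so $|\tilde w|\leq1$ in
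$\rho^{-1}G\cap B_1$. Finally $\tilde w=\tilde g$ on
$\partial(\rho^{-1}G)\cap B_1$, because $w=v$ on $\partial G\cap B_1$. Thus
$\tilde w$ is normalized in $\rho^{-1}G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ART} D. J. Ara\'ujo, G. Ricarte, E. V. Teixeira,
\emph{Geometric gradient estimates for solutions to degenerate elliptic
equations}, Calc. Var. Partial Differential Equations 53 (2015), 605--625.

\bibitem{AS} D. J. Ara\'ujo, B. Sirakov,
\emph{Sharp boundary and global regularity for degenerate fully nonlinear
elliptic equations}, J. Math. Pures Appl. 169 (2023), 138--154;
arXiv:2108.01150.

\bibitem{BG} G. Barles, C. Georgelin,
\emph{A simple proof of convergence for an approximation scheme for computing
motions by mean curvature}, SIAM J. Numer. Anal. 32 (1995), 484--500.

\bibitem{BD} I. Birindelli, F. Demengel,
\emph{$\Cc^{1,\beta}$ regularity for Dirichlet problems associated to fully
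nonlinear degenerate elliptic equations}, arXiv:1208.0431 (2012);
ESAIM Control Optim. Calc. Var. 20 (2014), 1009--1024.

\bibitem{Ca} L. A. Caffarelli,
\emph{Interior a priori estimates for solutions of fully non-linear equations},
Ann. of Math. 130 (1989), 189--213.

\bibitem{CC} L. A. Caffarelli, X. Cabr\'e,
\emph{Fully nonlinear elliptic equations},
Amer. Math. Soc. Colloq. Publ. 43, 1995.

\bibitem{CIL} M. G. Crandall, H. Ishii, P.-L. Lions,
\emph{User's guide to viscosity solutions of second order partial differential
equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{CKLS} M. G. Crandall, M. Kocan, P.-L. Lions, A. \'Swiech,
\emph{Existence results for boundary problems for uniformly elliptic and
parabolic fully nonlinear equations},
Electron. J. Differential Equations 1999, no. 24.

\bibitem{IS} C. Imbert, L. Silvestre,
\emph{$C^{1,\alpha}$ regularity of solutions of some degenerate fully non-linear
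elliptic equations}, Adv. Math. 233 (2013), 196--206.

\bibitem{IS2} C. Imbert, L. Silvestre,
\emph{Estimates on elliptic equations that hold only where the gradient is
large}, J. Eur. Math. Soc. 18 (2016), 1321--1338.

\bibitem{JJ} V. Julin, P. Juutinen,
\emph{A new proof for the equivalence of weak and viscosity solutions for the
$p$-Laplace equation}, Comm. Partial Differential Equations 37 (2012), 934--946.

\bibitem{JLM} P. Juutinen, P. Lindqvist, J. J. Manfredi,
\emph{On the equivalence of viscosity solutions and weak solutions for a
quasi-linear equation}, SIAM J. Math. Anal. 33 (2001), 699--717.

\bibitem{LLW} D. Li, X. Li, L. Wang,
\emph{Boundary regularity for fully nonlinear degenerate elliptic equations},
arXiv:2305.12847.

\bibitem{MS} E. Milakis, L. Silvestre,
\emph{Regularity for fully nonlinear elliptic equations with Neumann boundary
data}, Comm. Partial Differential Equations 31 (2006), 1227--1252.

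\bibitem{Sa} M. V. Safonov,
\emph{Unimprovability of estimates of H\"older constants for solutions of linear
elliptic equations with measurable coefficients},
Math. USSR-Sb. 60 (1988), 269--281.

\bibitem{SS} L. Silvestre, B. Sirakov,
\emph{Boundary regularity for viscosity solutions of fully nonlinear elliptic
equations}, Comm. Partial Differential Equations 39 (2014), 1694--1717.

\bibitem{WJ} J. Wang, F. Jiang,
\emph{Regularity for degenerate or singular fully nonlinear elliptic equations
with Hamiltonian terms and applications}, arXiv:2606.11607.

\bibitem{W} N. Winter,
\emph{$W^{2,p}$ and $W^{1,p}$-estimates at the boundary for solutions of fully
nonlinear, uniformly elliptic equations}, Z. Anal. Anwend. 28 (2009), 129--164.

\end{thebibliography}
\end{document}
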